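\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\XX{{\widehat X}}
\def\YY{{\widehat Y}}
\def\VV{{\widehat V}}
\def\WW{{\widehat W}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}
\title{An optimal quantitative version of a theorem of Kawamata on the Albanese map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a smooth complex projective variety, with Albanese map $a_X:X\to\Alb(X)$ and plurigenera $P_m(X)=h^0(X,\omega_X^m)$. Two integers measure the failure of $a_X$ to be an algebraic fiber space:
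\begin{itemize}
\item the codimension $c(X)$ of $a_X(X)$ in $\Alb(X)$;
\item the number $d(X)$ of connected components of a general fiber of $X\to a_X(X)$.
\end{itemize}
Kawamata's theorem (\cite{Ka}) says that $c(X)=0$ and $d(X)=1$ when $\kappa(X)=0$.

Effective forms of this theorem go back to Koll\'ar (\cite{K2}). After work of Ein and Lazarsfeld (\cite{EL}), Chen and Hacon (\cite{CH2}), and Hacon and Pardini (\cite{HP}), Jiang proved in \cite{J1} that $c(X)=0$ if $0<P_m(X)\le 2m-2$ for some $m$, and that moreover $d(X)=1$ if $0<P_m(X)\le m-2$ or if $P_1(X)=P_2(X)=1$. Above the second threshold, the Albanese map has been described for some varieties with $q(X)=\dim X$ and very small $P_2$ or $P_3$ (\cite{HP}, \cite{CH3}, \cite{J2}). Later work deals with the structure of the sheaves $a_{X*}\omega_X^m$ (\cite{LPS}) and with open varieties (\cite{BT}). I do not know of an earlier bound for $d(X)$, valid for all $X$, in the range $P_m(X)\ge m-1$.

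We determine here exactly what one nonzero plurigenus says about $c(X)$ and $d(X)$ (Theorems \ref{main} and \ref{exist}).

\medskip\noindent{\bf Theorem } {\em Let $m\ge2$, $p\ge1$, $c\ge0$, and $d\ge1$ be integers. There is a smooth complex projective variety $X$ with $P_m(X)=p$, $c(X)=c$, and $d(X)=d$ if and only if
\begin{equation}\label{bound}
p\ \ge\ (2m-1)\,c+2(m-1)\Big(1-\frac1d\Big),
\end{equation}
or else $m=2$, $d$ is a power of $2$, and $p\ge 3c$.}\medskip

For $m=1$ there is no restriction at all (Remark \ref{last}). Jiang's two thresholds come from the cases $(c,d)=(1,1)$ and $(c,d)=(0,2)$ of (\ref{bound}), and the inequality fills the whole interval between them. If $m\ge3$ and $0<P_m(X)\le 2m-3$, then
$$d(X)\le\frac{2m-2}{2m-2-P_m(X)},$$
and every such value occurs. When $P_m(X)=2m-2$, the Albanese map is still surjective but $d(X)$ is arbitrary.

The exception for $m=2$ is caused by varieties with $P_2(X)=1$. Their Albanese fibers may be disconnected, already in dimension $3$ (Example \ref{three}), so the hypothesis $P_1(X)=1$ cannot be dropped from Jiang's criterion. Without it, we have the following description (Theorem \ref{p2}).

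\medskip\noindent{\bf Theorem } {\em Let $X$ be a smooth complex projective variety with $P_2(X)=1$, and let $X\to V\to\Alb(X)$ be the Stein factorization of $a_X$. Then $V\to\Alb(X)$ is a Galois cover with group $(\Z/2\Z)^r$ for some $r\ge0$. Its branch divisor is the pull-back of a divisor numerically equivalent to $2\Theta$ on a principally polarized quotient $(B,\Theta)$ of $\Alb(X)$.}\medskip

The proofs are by induction on the dimension. They rest on a lower bound for $P_m(X)$ which is proportional both to the plurigenus of a fiber and to the volume of the base (Theorem \ref{prod}). As in \cite{K2}, \cite{HP}, and \cite{J1}, we combine weak positivity with vanishing theorems, and as in \cite{J1}, we do so on an \'etale cover. To count sections, we borrow two ideas from the proofs of Severi type inequalities: Pardini's covering trick (\cite{P2}) and the repeated subtraction of a divisor pulled back from the abelian variety (\cite{Ba}, \cite{BPS}; see also \cite{J3}).

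\section{Preliminaries}

We work over the complex numbers. A fibration is a surjective morphism with connected fibers, and $\equiv$ denotes numerical equivalence. The plurigenera, Kodaira dimension, canonical volume, and Albanese variety of a singular variety are those of a resolution. We refer to \cite{La} for multiplier ideals.

\medskip\noindent{\bf Quotients of the Albanese variety.} We write $A=\Alb(X)$, we let $X\to V\to A$ be the Stein factorization of $a_X$, and we set $k(X)=\kappa(V)\ge0$.

Let $K\subset A$ be an abelian subvariety and let $B=A/K$. The {\em fibration attached to $K$} is the Stein factorization $f:X\to W$ of $X\to B$. Let $F$ be a general fiber of $f$. Note that $P_m(F)>0$ if $P_m(X)>0$. We also have
\begin{equation}\label{easy}
k(F)\ge k(X)-\dim W.
\end{equation}
Indeed, the corresponding fiber $V_w$ of $V\to W$ satisfies $\kappa(V_w)\ge k(X)-\dim W$ by easy addition. Being finite over $A$, it is dominated by the Stein factorization of $a_F$. Finally, if $Y'\to Y$ is a surjective morphism of smooth projective varieties and $Y'$ has maximal Albanese dimension, the wedge product with general holomorphic $1$-forms shows that $K_{Y'/Y}$ is effective, so that $\kappa(Y')\ge\kappa(Y)$.

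The image $\Lambda$ of $H_1(F,\Z)$ in $H_1(K,\Z)\subset H_1(A,\Z)$ is the same for all general fibers. We say that {\em $F$ spans $K$} if $\Lambda$ has finite index in $H_1(K,\Z)$, that is, if $\Alb(F)\to K$ is onto. In that case $B=\Alb(W)$, because the surjection $A\to\Alb(W)$ kills $K$. For the same reason, $B$ is the Albanese variety of the image of $W$ in $B$.

\begin{theo}[Kawamata, \cite{Ka}, Theorem 13]\label{kaw}
There is an abelian subvariety $K\subset A$ such that $\dim W=k(X)$ and a general fiber of $V\to W$ is an abelian variety, \'etale over a translate of $K$. In particular, $V=A$ if $k(X)=0$.
\end{theo}

\noindent{\bf Vanishing and positivity.} Let $f:X\to W$ be a fibration between smooth projective varieties. For a divisor $L$ and an effective $\Q$-divisor $\Gamma$ on $X$, we set
$$\cE(L,\Gamma)=f_*\big(\cO_X(K_X+L)\otimes\cJ(\Gamma)\big).$$
The rank and the space of sections of this sheaf do not change when $f$ is replaced by a higher smooth model and $L$ and $\Gamma$ by their pull-backs. If $S$ is a general member of a base-point-free linear system on $W$, we have
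\begin{equation}\label{restr}
\cE(L,\Gamma)\otimes\cO_S(S)\simeq\cE\big(L|_{f^{-1}(S)},\Gamma|_{f^{-1}(S)}\big).
\end{equation}
This follows from adjunction and the restriction of multiplier ideals to general divisors (\cite{La}, \S 9.5), since $S$ contains no associated point of $R^1f_*(\cO_X(K_X+L)\otimes\cJ(\Gamma))$.

\begin{theo}[Koll\'ar, Esnault--Viehweg, Fujita]\label{van}
Assume that $L\sim_\Q f^*N+\Gamma$, where $N$ is a $\Q$-divisor on $W$, and let $r$ be the rank of $\cE=\cE(L,\Gamma)$.
\begin{enumerate}
\item[a)] If $N$ is nef and big, then $H^i(W,\cE)=0$ for $i>0$.
\item[b)] If $W$ is a curve of genus $g\ge1$, then $\deg\cE\ge r(2g-2+\deg N)$.
\end{enumerate}
\end{theo}

On a log resolution, a) is \cite{K2}, 10.15. For b), an \'etale base change makes $\deg N$ an integer, and a twist then reduces us to $N=0$. In that case $\cE\otimes\omega_W^{-1}$ is a direct summand of the direct image of the relative canonical bundle of a resolved cyclic cover, hence is nef by \cite{Fu}.

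Viehweg proved that the sheaves $f_*\omega_{X/W}^m$ are weakly positive (\cite{Vi}, Theorem III). We will use the following standard consequence.

\begin{lemm}\label{wp}
Let $D$ be a big $\Q$-divisor on $W$ and let $m,e\ge1$. For every sufficiently divisible $l>0$, there is a dense open set $U\subset W$ with the following property. Given distinct points $w_1,\dots,w_e\in U$ and $s_i\in H^0(X_{w_i},mK_{X_{w_i}})$, some section of $lm(K_{X/W}+f^*D)$ restricts on each $X_{w_i}$ to a nonzero multiple of $s_i^l$.
\end{lemm}

\begin{proof}
By \cite{Vi}, Lemma 7.3, there is a higher smooth model $f_1:X_1\to W_1$ of $f$ such that every divisor of $X_1$ whose image has codimension $\ge2$ is exceptional over $X$. Write the pull-back of $D$ as $2D_1+E$, with $D_1$ ample and $E$ effective. For $l$ sufficiently divisible, the reflexive hull of $S^l(f_{1*}\omega_{X_1/W_1}^m)\otimes\cO(lmD_1)$ is generically generated by its sections, and $|lmD_1|$ separates any $e$ points. This gives sections of $lm(K_{X_1/W_1}+f_1^*(2D_1+E))$ with the required restrictions, and with poles only along divisors exceptional over $X$. Since $K_{W_1/W}$ is effective, they define sections of $lm(K_{X/W}+f^*D)$ on $X$.
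\end{proof}

\noindent{\bf Cohomological support loci.} For a coherent sheaf $\cF$, let $V_i(\cF)$ be the set of $P\in\Pic^0$ such that $H^i(\cF\otimes P)\ne0$. One says that $\cF$ is a GV-sheaf if $\codim V_i(\cF)\ge i$ for all $i$. For any morphism $\alpha$ from $X$ to an abelian variety, the sheaves $R^j\alpha_*\omega_X$ (\cite{H2}) and $\alpha_*\omega_X^m$ (\cite{PS}, Theorem 1.10) are GV-sheaves.

\begin{theo}\label{gv}
Let $\cF\neq0$ be a GV-sheaf on an abelian variety, and let $Y$ be a smooth projective variety of maximal Albanese dimension.
\begin{enumerate}
\item[a)] The locus $V_0(\cF)$ is not empty, and a component of codimension $s$ of $V_0(\cF)$ is contained in $V_s(\cF)$ {\rm(\cite{H2}; \cite{PP2}, \S3)}.
\item[b)] If $h^0(\cF\otimes P)$ is independent of $P\in\Pic^0$, then $V_i(\cF)=\emptyset$ for $i>0$ {\rm(\cite{LPS}, \S3)}.
\item[c)] The components of $V_0(\omega_Y)$ are torsion translates of abelian subvarieties {\rm(\cite{GL}, \cite{Si})}. One of them has positive dimension if $\kappa(Y)>0$ {\rm(\cite{CH1})}.
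\item[d)] If $\chi(\omega_Y)<c(Y)$, then $Y$ maps onto a variety of smaller dimension whose resolutions have generically finite and nonsurjective Albanese map {\rm(\cite{PP1}, Theorem A)}.
\end{enumerate}
\end{theo}

\noindent{\bf Severi type inequalities.} The next statements are all proved in \cite{BPS}. The first two go back to \cite{P2}, \cite{Ba}, and \cite{Zh}.

\begin{theo}\label{sev}
Let $Y$ be a smooth projective variety of dimension $n\ge1$, and let $b:Y\to B$ be a morphism to an abelian variety, generically finite onto its image.
\begin{enumerate}
\item[a)] If $h^0(\cO_Y(D)\otimes b^*P)>0$ for all $P\in\Pic^0(B)$, then $\vol(D)\ge n!$.
\item[b)] We have $\vol(Y)\ge2\,n!\,\chi(\omega_Y)$.
\item[c)] If $n\ge2$ and $a_Y$ is birational onto its image, then $\vol(Y)\ge\frac52\,n!\,\chi(\omega_Y)$.
\end{enumerate}
\end{theo}

\section{How many sections does the base provide?}

\begin{lemm}\label{count}
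Let $f:X\to W$ be a fibration between smooth projective varieties, with $n=\dim W\ge1$. Let $W\to B$ be a morphism to an abelian variety, generically finite onto its image, and let $H$ be the pull-back of a very ample divisor on $B$. Assume that $L\sim_\Q f^*N+\Gamma$, with $N$ nef and big and $\Gamma$ effective, and let $r$ be the rank of $\cE=\cE(L,\Gamma)$. Then
$$h^0(W,\cE)\ge r\Big(1+\frac\lambda2\Big)\frac{N^n}{n!},\qquad\text{where }\ \lambda=\frac{K_W\cdot H^{n-1}}{N\cdot H^{n-1}}\ge0.$$
\end{lemm}

\begin{proof}
For $n=1$, this is Theorem \ref{van} b) and the Riemann--Roch theorem. Let $n\ge2$ and assume the lemma in dimension $n-1$. Passing to a higher model changes none of the numbers involved. We first prove that
\begin{equation}\label{weak}
h^0(W,\cE)\ge r\Big(1+\frac\lambda2\Big)\frac{\vol(N-H)}{n!}.
\end{equation}
We may assume that $N-H$ is big. Fix $\epsilon>0$ and set $N_0=N$. As long as $N_j-H$ is big, Fujita's approximation theorem (\cite{La}, Theorem 11.4.4) gives, on a higher model,
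$$N_j-H\sim_\Q N_{j+1}+E_{j+1},\qquad N_{j+1}^n\ge\vol(N_j-H)-\epsilon,$$
with $N_{j+1}$ nef and big and $E_{j+1}$ effective. The process stops at an index $J$ with $1\le J\le N\cdot H^{n-1}/H^n$, and we may assume that all these divisors live on $W$. Siu's inequality (\cite{La}, \S2.2) reads $nN_j^{n-1}\cdot H\ge N_j^n-\vol(N_j-H)$. Since $\vol(N_J-H)=0$, summing gives
\begin{equation}\label{sum}
n\sum_{j=1}^JN_j^{n-1}\cdot H\ge\vol(N-H)-J\epsilon.
\end{equation}

Set $L_j=L-jf^*H$, $\Gamma_j=\Gamma+f^*(E_1+\dots+E_j)$, and $\cE_j=\cE(L_j,\Gamma_j)$. Then $L_j\sim_\Q f^*N_j+\Gamma_j$, the sheaf $\cE_j$ has rank $r$, and $\cE_j(H)\subset\cE_{j-1}$. A general $S\in|H|$ is smooth and irreducible, and $H^1(W,\cE_j)=0$ by Theorem \ref{van} a). Hence
$$h^0(W,\cE_{j-1})\ge h^0(W,\cE_j)+h^0(S,\cE_j\otimes\cO_S(S)).$$
By (\ref{restr}), the induction hypothesis applies to the last term, with the nef and big divisor $N_j|_S$. Moreover,
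$$\frac{K_S\cdot H^{n-2}}{N_j|_S\cdot H^{n-2}}=\frac{(K_W+H)\cdot H^{n-1}}{N_j\cdot H^{n-1}}\ge\lambda.$$
The last term is therefore at least $r(1+\lambda/2)\,N_j^{n-1}\cdot H/(n-1)!$. We sum over $j$, use (\ref{sum}), and let $\epsilon$ tend to $0$. This proves (\ref{weak}).

Now let $W_t\to W$ be a connected component of the \'etale cover induced by multiplication by $t$ on $B$. We apply (\ref{weak}) to the base change of $f$ and to the lifted map $W_t\to B$. The new divisor $H$ is numerically $t^{-2}$ times the pull-back of the old one, so $r$ and $\lambda$ are unchanged. Volumes are multiplied by the degree of the cover, and so is $h^0(\cE)=\chi(\cE)$. We obtain (\ref{weak}) with $\vol(N-t^{-2}H)$ in place of $\vol(N-H)$. Letting $t\to\infty$ finishes the proof.
\end{proof}

Let $f:X\to W$ be the fibration attached to an abelian subvariety $K\subsetneq A$, with general fiber $F$, and set $n=\dim W\geq1$. Let $\pi:\XX\to X$ be a connected \'etale Galois cover with group $G$, and let $\widehat f:\XX\to\WW$ be the Stein factorization of $\XX\to B$. We have a finite morphism $\rho:\WW\to W=\WW/G$, whose degree we call $e$. With $H$ pulled back from a very ample divisor on $B$, we set
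$$v=\frac{\vol(\WW)}{e\,n!},\qquad\theta=\frac{e\,K_W\cdot H^{n-1}}{K_{\WW}\cdot H^{n-1}}\ge0$$
whenever $\WW$ is of general type. Note that $\theta=1$ if $\pi$ is trivial, and that $v\theta=2g(W)-2$ if $n=1$.

\begin{theo}\label{prod}
Assume that $\WW$ is of general type and that $P_m(F)>0$ for some $m\ge2$. Then
$$P_m(X)\ge P_m(F)\,v\,(m-1)^{n-1}\Big(m-1+\frac\theta2\Big).$$
Moreover, $h^0(X,\omega_X^m\otimes P)=P_m(X)$ for all $P\in\Pic^0(B)$.
\end{theo}

\begin{proof}
The group $G$ acts on the canonical model $\WW_{\rm can}$ of $\WW$ (\cite{BCHM}), whose canonical class is the pull-back of an ample $\Q$-divisor on $\WW_{\rm can}/G$. We replace $W$, $\WW$, and $X$ by suitable smooth models, and $\XX$ by the induced \'etale cover. We then have a nef and big $\Q$-divisor $N_0$ on $W$ such that $N_0^n=n!\,v$ and $K_{\WW}-\rho^*N_0$ is $\Q$-linearly equivalent to an effective divisor. Choose a resolution $\XX'\to\XX$ on which $\widehat f$ is a morphism.

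Fix a rational number $\epsilon\in(0,1)$ and set $M=K_X-(1-\epsilon)f^*N_0$. We apply Lemma \ref{wp} to $\XX'\to\WW$ and $D=\epsilon\rho^*N_0$, and multiply the sections it provides by a section of $lm(K_{\WW}-\rho^*N_0)$. For a fixed $l$, for all $w$ in a dense open subset of $W$, and for all nonzero $s\in H^0(X_w,mK_{X_w})$, this gives a section of $lm\,\pi^*M$ on $\XX$ whose restriction to each of the $e$ components of $\pi^{-1}(X_w)$ is a nonzero multiple of $\pi^*s^l$. Set $t=lm|G|$. The norm of this section is a section of $tM$ on $X$ which restricts to a nonzero multiple of $s^{t/m}$.

Let $\mathfrak b$ be the base ideal of $|tM|$, and let $\Gamma$ be $\frac{m-1}t$ times a general member of $|tM|$. Then $\cJ(\Gamma)=\cJ(\mathfrak b^{(m-1)/t})$. For general $w$ and every $s$ as above, we get (\cite{La}, Theorem 9.5.35)
$$\cJ(\Gamma)\cdot\cO_{X_w}=\cJ\big((\mathfrak b\cdot\cO_{X_w})^{(m-1)/t}\big)\supset\cJ\Big(\frac{m-1}m\dv(s)\Big)\supset\cO_{X_w}(-\dv(s)).$$
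Hence the subsheaf $\cE((m-1)K_X,\Gamma)$ of $f_*\omega_X^m$ has rank $P_m(F)$. We have
$$(m-1)K_X\sim_\Q f^*N+\Gamma,\qquad N=(m-1)(1-\epsilon)N_0.$$
Since $e\,N_0\cdot H^{n-1}\le K_{\WW}\cdot H^{n-1}$, Lemma \ref{count} applies with $\lambda\ge\theta/(m-1)$. The inequality follows as $\epsilon\to0$.

Since $N$ is big, the last display also shows that the Iitaka model of $X$ dominates $W$. Under this hypothesis, $h^0(X,\omega_X^m\otimes f^*P)$ is constant on $\Pic^0(W)$ by \cite{J1}, Lemma 2.2 (see also \cite{HP}, Proposition 2.12).
\end{proof}

\section{How far is the Albanese map from being surjective?}

We begin with an estimate that will be applied to fibers.

\begin{lemm}\label{exp}
If $m\ge2$ and $P_m(X)>0$, then $P_m(X)\ge(m-1)^{k(X)}$.
\end{lemm}

\begin{proof}
We argue by induction on $\dim X$ and may assume that $k(X)>0$. Let $Y$ be a resolution of $V$, so that $\Alb(Y)=A$. By Theorem \ref{gv} c), $V_0(\omega_Y)$ has a component $Q+\Pic^0(B)$, where $Q$ is torsion and $B=A/K\ne0$. By Theorem \ref{gv} a), it lies in $V_s(\omega_Y)$, where $s=\dim K$. Let $\XX\to X$ and $\YY\to Y$ be the cyclic \'etale covers defined by $Q$, and let $\beta:\YY\to B$ be the induced map. We use the notation of Theorem \ref{prod}.

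The $R^j\beta_*\omega_{\YY}$ are GV-sheaves. For general $P\in\Pic^0(B)$, we therefore have
$$H^0(B,R^s\beta_*\omega_{\YY}\otimes P)=H^s(\YY,\omega_{\YY}\otimes\beta^*P)\ne0.$$
A general fiber of $\beta$ has dimension at most $s$. By \cite{K1}, Theorem 2.1 and Proposition 7.6, this dimension is $s$, and $R^s\beta_*\omega_{\YY}$ is the direct image of $\omega_{\WW'}$, for any resolution $\WW'$ of $\WW$.

Choose $\WW'$ equivariant, with a morphism to a resolution $W'$ of $W$. As the group is cyclic, the direct image of $\omega_{\WW'}$ on $W'$ is a sum of torsion-free eigensheaves of rank $1$. One of them, $\cL$, satisfies $h^0(\cL\otimes P)>0$ for general, hence for all, $P\in\Pic^0(B)$. After further blow-ups, $\cL$ becomes a line bundle $\cO(D)$ modulo torsion, and $K_{\WW'}-\rho^*D$ is effective. Theorem \ref{sev} a) gives $\vol(\WW)\ge e\vol(D)\ge e\,n!$, that is, $v\ge1$.

By Theorem \ref{prod}, $P_m(X)\ge(m-1)^nP_m(F)$. We conclude with the induction hypothesis and (\ref{easy}).
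\end{proof}

\begin{lemm}\label{base}
Assume that $c(X)>0$. There is an abelian subvariety $K\subset A$ such that the image $Z$ of $X$ in $B=A/K$ has dimension $n\ge1$ and codimension $c_1\ge1$, and
\begin{enumerate}
\item[1)] a resolution $Y$ of $Z$ satisfies $\chi(\omega_Y)\ge c_1$;
\item[2)] a general fiber $F$ of the attached fibration spans $K$, and $c(F)\ge c(X)-c_1\ge0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Among all $K$ with $Z\ne B$, choose one for which $n=\dim Z$ is minimal, and among these, one for which $\dim K$ is minimal. We have $n\ge1$ because $Z$ generates $B$. If $K'\subset K$ is the image of $\Alb(F)$, the image of $X$ in $A/K'$ still has dimension $n$, so $K'=K$. Since $\dim a_X(F)=\dim a_X(X)-n$, the codimension of $a_X(F)$ in its translate of $K$ is $c(X)-c_1$. This is at most $c(F)$, because $\Alb(F)\to K$ is onto. This proves 2).

We now know that $\Alb(Y)=B$, so $c(Y)=c_1$. If 1) failed, Theorem \ref{gv} d) would contradict the minimality of $n$.
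\end{proof}

In this situation, $\vol(W)\ge\deg(W/Z)\vol(Y)\ge2\,n!\,c_1\deg(W/Z)$ by Theorem \ref{sev} b). Theorem \ref{prod}, applied to the trivial cover, gives
\begin{equation}\label{step}
P_m(X)\ge(2m-1)(m-1)^{n-1}\,c_1\deg(W/Z)\,P_m(F).
\end{equation}

\begin{theo}\label{codim}
Let $X$ be a smooth projective variety. If $m\ge2$ and $P_m(X)>0$, then
$$P_m(X)\ge(2m-1)(m-1)^{k(X)-1}c(X).$$
\end{theo}

\begin{proof}
We argue by induction on $\dim X$ and may assume that $c(X)>0$. Set $c_2=c(X)-c_1$. If $c_2=0$, combine (\ref{step}) with Lemma \ref{exp} for $F$ and with (\ref{easy}). If $c_2\ge1$, the induction hypothesis gives $P_m(F)\ge2(m-1)^{k(F)}c_2$. We conclude in the same way, since $2c_1c_2\ge c_1+c_2$.
\end{proof}

For $m=2$ we need to understand the varieties that come close to this bound.

\begin{prop}\label{near}
Assume that $c=c(X)>0$ and $0<P_2(X)\le3c+1$. Then, in Lemma \ref{base}, $P_2(F)=1$ and $W$ is a smooth curve of genus $c+1$ with Jacobian $B$.
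\end{prop}

\begin{proof}
If $c_2=c-c_1\ge1$, then (\ref{step}) and Theorem \ref{codim} give $P_2(X)\ge9c_1c_2\ge3c+3$. So $c_1=c$. Since $6c>3c+1$, we deduce from (\ref{step}) that $P_2(F)=1$ and that $W\to Z$ is birational. It remains to prove that $n=1$.

Suppose that $n\ge2$. We may assume that $f:X\to Y$ is a fibration. By Theorems \ref{prod} and \ref{sev} c),
\begin{equation}\label{154}
3c+1\ge P_2(X)\ge\frac32\cdot\frac{\vol(Y)}{n!}\ge\frac{15}4\,c.
\end{equation}
Hence $c=1$ and $P_2(X)\le4$. The divisor $Z\subset B$ is of general type, hence ample, so its Gauss map $\gamma:Y\dashrightarrow\PP^n$ is dominant (\cite{BL}, \S4.4). It is given by a subsystem of $|K_Y|$, so $p_g(Y)\ge n+1$. If $n=2$, Debarre's inequality $\vol(Y)\ge2p_g(Y)$ for irregular surfaces of general type (\cite{De}) contradicts (\ref{154}). Thus $n\ge3$.

We use the sheaf
$$\cG=f_*\Big(\cO_X(K_X+K_{X/Y})\otimes\cJ\big(\|K_{X/Y}+\tfrac1jf^*H\|\big)\Big),\qquad j\gg0,$$
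introduced in \cite{H2}. By \cite{J1}, Lemmas 2.3--2.6, it is independent of $j\gg0$ and has rank $P_2(F)=1$, and $a_{Y*}\cG$ is a nonzero GV-sheaf with the same support loci as $\cG$. Write $\cG^{\vee\vee}=\cO_Y(K_Y+E)$, and let $C$ be a general complete intersection curve of very ample divisors. By (\ref{restr}) and Theorem \ref{van} b), $E\cdot C\ge-\frac1jH\cdot C$ for all $j\gg0$, so $E\cdot C\ge0$. Since $H^n(\cG\otimes P)$ is dual to $H^0(\cO_Y(-E)\otimes P^{-1})$, the locus $V_n(\cG)$ contains at most one point. Also $V_{n+1}(\cG)=\emptyset$ and $\dim B=n+1$. By Theorem \ref{gv} a), $V_0(\cG)$ has a component $T$ with $\dim T\ge2$.

For $P\in T$, let $G_P\in|K_Y+E+P|$ be the divisor of a nonzero section of $\cG\otimes P$. Fix $P_0\in T$. Since $\cG\otimes\omega_Y\subset f_*\omega_X^2$, the last assertion of Theorem \ref{prod} gives
$$4\le n+1\le p_g(Y)\le h^0(\cG\otimes\omega_Y\otimes P_0)\le4.$$
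So $n=3$, the map $\gamma$ is given by the full system $|K_Y|$, and the divisor of any nonzero section of $\cG\otimes\omega_Y\otimes P_0$ lies in $G_{P_0}+|K_Y|$. As $\chi(\omega_Y)>0$, we may choose $D_P\in|K_Y+P_0-P|$ for each $P\in T$. Then
$$G_P+D_P=G_{P_0}+C_P\qquad\text{with }C_P\in|K_Y|.$$

We show that $|K_Y|$ has too few reducible members for this (compare \cite{PSl}). Choose a reduced surface $\Sigma\subset\PP^3$ and a dense open set $U\subset Y$, disjoint from $G_{P_0}$ and from the base locus of $|K_Y|$, such that $\gamma:U\to\PP^3\setminus\Sigma$ is finite and \'etale. The preimage in $U$ of a plane is smooth. It is connected as soon as the plane contains a line $\ell$ transverse to $\Sigma$, because $\pi_1(\ell\setminus\Sigma)\to\pi_1(\PP^3\setminus\Sigma)$ is onto by Zariski's theorem. A plane without such a line either contains a curve of singular points of $\Sigma$ or is tangent to $\Sigma$ along a curve. These planes lie in a closed subset $\mathcal B\subset|K_Y|$ of dimension at most $1$.

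If $C_P\notin\mathcal B$, then $(G_P+D_P)\cap U$ is reduced and irreducible, so one of $G_P$ and $D_P$ is supported in $Y\setminus U$. Each of these two divisors has a fixed numerical class and determines $P$, so this happens for only finitely many $P$. The $P$ with $C_P\in\mathcal B$ lie in a set of dimension at most $1$, because a divisor has only finitely many effective subdivisors. This contradicts $\dim T\ge2$.
\end{proof}

\section{How many components can the fibers have?}

Let $f:X\to W$ be the fibration attached to $K\subsetneq A$, and assume that $F$ spans $K$. Recall that $\Lambda$ is the image of $H_1(F,\Z)$, and set $G=H_1(K,\Z)/\Lambda$. Choose a splitting $H_1(A,\Z)=H_1(K,\Z)\oplus\Lambda'$, and let $A'\to A$ be the isogeny with lattice $\Lambda\oplus\Lambda'$. Its kernel is $G$, and the kernel $K'$ of $A'\to B$ is the abelian variety with lattice $\Lambda$.

In this section, $\XX=X\times_AA'$. This is a connected \'etale $G$-cover of $X$, and it is trivial over $F$. Hence $\rho:\WW\to W$ is a Galois cover with group $G$. We write $G^*$ for the group of characters of $G$.

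\begin{lemm}\label{ab}
Assume that $W$ is smooth and that $H_1(W,\Z)\to H_1(B,\Z)$ is bijective. Let $D_i$ be the components of the branch divisor of $\rho$, with ramification indices $e_i$. There are surjective homomorphisms $a_i:G^*\to\Z/e_i\Z=\{0,\dots,e_i-1\}$ and a decomposition $\rho_*\cO_{\WW}=\bigoplus_{\psi\in G^*}L_\psi^{-1}$ into line bundles such that
$$L_\psi\equiv\sum_i\frac{a_i(\psi)}{e_i}D_i.$$
If $\psi\ne1$, some $a_i(\psi)$ is nonzero.
\end{lemm}

\begin{proof}
The first part is the general theory of abelian covers (\cite{P1}), where $a_i$ is the restriction to the inertia group of $D_i$. If all $a_i(\psi)$ vanish, $\psi$ defines an \'etale cover of $W$, hence a character of $H_1(W,\Z)=H_1(B,\Z)$. Since $H_1(X,\Z)\to H_1(A,\Z)$ is onto, the character $H_1(A,\Z)\to G\xrightarrow{\psi}\mathbb C^*$ then factors through $H_1(B,\Z)$. It is thus trivial on $H_1(K,\Z)$, and $\psi=1$.
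\end{proof}

\begin{lemm}\label{curve}
Assume that $W$ is a curve of genus $g$. If $m\ge2$ and $P_m(X)>0$, then
$$P_m(X)\ge(2m-1)(g-1)+2(m-1)\Big(1-\frac1{|G|}\Big).$$
\end{lemm}

\begin{proof}
Since $F$ spans $K$, the Jacobian of $W$ is $B$. By Lemma \ref{ab}, $\deg L_\psi\ge1$ for $\psi\ne1$, so
$$g(\WW)-1=\sum_\psi(g-1+\deg L_\psi)\ge|G|(g-1)+|G|-1.$$
There is nothing to prove if $g=|G|=1$. Otherwise $\WW$ is of general type and $v\ge2(g-1)+2(1-1/|G|)$. Theorem \ref{prod} gives $P_m(X)\ge(m-1)v+g-1$.
\end{proof}

The next lemma is a variant of Kawamata's description of $V$ (compare \cite{J1}, \S3).

\begin{lemm}\label{iit}
Assume that $k=k(X)\ge1$ and let $K$ be as in Theorem \ref{kaw}. Then $F$ spans $K$, the morphism $V\to A\times_BW$ is a Galois cover with group $G$, the variety $\WW$ is of general type, and $v\ge1$.
\end{lemm}

\begin{proof}
The map from $F$ to the abelian variety $V_w$ is a fibration. So $F$ spans $K$ and $H_1(V_w,\Z)=\Lambda$. Set $\VV=V\times_AA'$. The finite morphism $\VV\to A'\times_B\WW$ is an isomorphism on general fibers over $\WW$. Its target is a principal $K'$-bundle over $\WW$, hence is normal and irreducible, so it is an isomorphism. Thus $V$ is the quotient of $A'\times_B\WW$ by the diagonal of $G\times G$, whereas $A\times_BW$ is the quotient by $G\times G$.

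The relative canonical bundle of $\VV\to\WW$ has an invariant trivialization. Hence $\VV$ and $\WW$ have the same pluricanonical forms on equivariant resolutions, compatibly with the action of $G$. It follows that $\kappa(\WW)=k=\dim\WW$, and that $P_m(V)/m^k\to v$ as $m\to\infty$ through sufficiently divisible values. Lemma \ref{exp}, applied to a resolution of $V$, gives $v\ge1$.
\end{proof}

\begin{theo}\label{p2}
Let $X$ be a smooth projective variety with $P_2(X)=1$. Then $V\to A$ is a Galois cover with group $(\Z/2\Z)^r$ for some $r\ge0$. Its branch divisor is the pull-back of a divisor $D\equiv2\Theta$ on a principally polarized quotient $(B,\Theta)$ of $A$ of dimension $k(X)$.
\end{theo}

\begin{proof}
We may assume that $k=k(X)\ge1$, and we take $K$ as in Lemma \ref{iit}. By Theorem \ref{codim}, $W\to B$ is surjective. Theorem \ref{prod} reads $1\ge P_2(F)\,v\,(1+\theta/2)$, so $P_2(F)=1$, $v=1$, and $\theta=0$. The finite map $W\to B$ therefore has no ramification divisor. It is \'etale, so $W$ is an abelian variety and $W=\Alb(W)=B$. Hence $V\to A$ is Galois with group $G$. In the notation of Lemma \ref{ab}, its branch divisor is the pull-back of $D=\sum D_i$.

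The GV-sheaf $\cF=f_*\omega_X^2$ on $B$ has rank $1$, and $h^0(\cF\otimes P)=1$ for all $P\in\Pic^0(B)$ by Theorem \ref{prod}. We argue as in \cite{H1}. By Theorem \ref{gv} b), the Fourier--Mukai transform of $\cF$ is a line bundle. Its Euler characteristic is $\pm1$, since $\cF$ has rank $1$. By Mukai's inversion theorem (\cite{Mu}), $\cF=\cO_B(\Theta)$ for a principal polarization $\Theta$.

Set $\Delta=\sum(1-1/e_i)D_i$, so that $K_{\WW}$ is the ramification divisor $R=\rho^*\Delta$. We claim that $\Delta\equiv\Theta$. Over the complement of a subset of codimension $2$ in $B$, the variety $\WW$ is smooth and $\cF'=\widehat f_*\omega_{\XX}^2$ is a line bundle. Since $\cF=(\rho_*\cF')^G$, the map $\rho^*\cF\to\cF'$ vanishes only along $R$, and to order at most $e_i-1$ over $D_i$. Thus $\cF'=\cO(\rho^*\Theta+R')$ with $0\le R'\le R$. By weak positivity, $(\rho^*\Theta+R'-2R)\cdot\rho^*\Theta^{k-1}\ge0$. Therefore
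$$\Delta\cdot\Theta^{k-1}\le\Theta^k.$$
On the other hand, $\Delta$ is nef, and $|G|\,k!=\vol(\WW)\le(\rho^*\Delta)^k$ gives $\Delta^k\ge\Theta^k$. View these classes as Hermitian forms. The eigenvalues of $\Delta$ with respect to $\Theta$ are nonnegative, their mean is at most $1$, and their product is at least $1$. They are all equal to $1$, which proves the claim.

Let $\psi\in G^*$. By the claim, $L_\psi$ and
$$\Theta-L_\psi\equiv\sum_i\frac{e_i-1-a_i(\psi)}{e_i}D_i$$
are both nef, so the eigenvalues of $L_\psi$ lie in $[0,1]$. They are the roots of the monic polynomial $(t\Theta-L_\psi)^k/k!$, which has integer coefficients because it is the Pfaffian of a pencil of integral alternating forms. The product of the nonzero eigenvalues is thus a positive integer, so all eigenvalues are $0$ or $1$. Hence the kernels of the forms $L_\psi$ and $\Theta-L_\psi$ span the tangent space of $B$.

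If $0<a_i(\psi)<e_i-1$, the semipositive form of $D_i$ vanishes on both kernels, and $D_i\equiv0$, which is absurd. Since $a_i$ takes the value $1$, we get $e_i=2$ for all $i$, and $D\equiv2\Theta$. By Lemma \ref{ab}, the $a_i$ embed $G^*$ in a product of copies of $\Z/2\Z$.
\end{proof}

We can now prove the inequality of the introduction.

\begin{theo}\label{main}
Let $X$ be a smooth projective variety with $P_m(X)>0$ for some $m\ge2$, and set $c=c(X)$ and $d=d(X)$. Then
$$P_m(X)\ge(2m-1)\,c+2(m-1)\Big(1-\frac1d\Big),$$
except possibly when $m=2$ and $d$ is a power of $2$. In that case, $P_2(X)\ge3c$.
\end{theo}

\begin{proof}
Set $k=k(X)$. If $k=0$, then $c=0$ and $d=1$.

If $k=1$, take $K$ as in Lemma \ref{iit}. The curve $W$ is embedded in its Jacobian $B$, and $a_X(X)=A\times_BW$. So $g(W)=c+1$ and $|G|=d$, and Lemma \ref{curve} gives the inequality.

If $k\ge2$ and $m\ge3$, we have $P_m(X)\ge(m-1)^2\ge2(m-1)$ by Lemma \ref{exp}, which suffices for $c=0$. For $c\ge1$, Theorem \ref{codim} gives $P_m(X)\ge2(2m-1)c\ge(2m-1)c+2(m-1)$.

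Finally, let $m=2$. Theorem \ref{codim} gives $P_2(X)\ge3c$. If the inequality fails, then $P_2(X)\le3c+1$, and we must show that $d$ is a power of $2$. For $c=0$, this is Theorem \ref{p2}. For $c\ge1$, take $K$ as in Proposition \ref{near}. Lemma \ref{curve} gives $|G|\le2$. Since $W$ is embedded in $B$, a general fiber of $X\to a_X(X)$ is a general fiber of the composition
$$F\longrightarrow V_F\longrightarrow\Alb(F)\longrightarrow K'\longrightarrow K,$$
where $V_F$ is the Stein factorization of $a_F$. The first and third maps are fibrations, and the last one is an isogeny of degree $|G|$. Since $P_2(F)=1$, the second map is a Galois cover whose group is a $2$-group, by Theorem \ref{p2}. This group acts transitively on the connected components of each fiber of $V_F\to K'$. Their number is therefore a power of $2$, and so is $d$.
\end{proof}

\section{Which invariants occur?}

We start from quotients of products of curves, of the kind found in \cite{HP} and \cite{J2}. Two constructions will let us adjust $P_m$ in steps of $1$ without changing the Stein factorization of the Albanese map.

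\begin{lemm}\label{fermat}
Let $L$ be a semiample line bundle on a smooth projective variety $Y$. There is a fibration $\phi:X\to Y$, with $X$ smooth and projective, such that $K_X\sim\phi^*(K_Y+L)$ and $a_X=a_Y\circ\phi$.
\end{lemm}

\begin{proof}
Choose $N\ge4$ and a section $s$ of $NL$ with smooth, possibly empty, zero divisor. Let $\xi$ be the tautological class on the bundle of quotients $\PP=\PP(L\oplus\cO_Y^{N-1})$. It has coordinates $x_0\in H^0(\xi-L)$ and $x_1,\dots,x_{N-1}\in H^0(\xi)$, and $K_{\PP/Y}=L-N\xi$. The hypersurface
$$X=\{x_1^N+\dots+x_{N-1}^N=s\,x_0^N\}\in|N\xi|$$
is smooth, and adjunction gives its canonical class. The fibers of $X\to Y$ are connected and the general one is simply connected, so $a_X$ factors through $Y$.
\end{proof}

\begin{lemm}\label{root}
Let $W$ be a smooth projective curve of genus $g\ge1$, let $w\in W$, and let $m\ge2$. There is a smooth fibration $u:U=(\widetilde W\times T)/\Phi\to W$ such that $mK_{U/W}\sim0$ and $u^*w\sim mL_1$ for some line bundle $L_1$. Here $\widetilde W\to W$ is a connected \'etale cover, $T$ is an abelian variety, and $\Phi$ is a finite group acting diagonally and freely, with $\widetilde W/\Phi=W$ and $H^0(T,\Omega^1_T)^\Phi=0$.
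\end{lemm}

\begin{proof}
Let $E_0$ be an elliptic curve, let $T\subset E_0^m$ be the kernel of the sum map, and let $\sigma$ be the cyclic permutation of the coordinates. Then $\sigma-1$ is an isogeny of $T$, and its kernel contains a diagonal point $z$ of order $m$. Choose $x\in T$ with $\sigma x-x=z$; it is a torsion point. Let $\Phi$ be the finite group generated by $\sigma$ and the translation $t_x$. The commutator $[\sigma,t_x]=t_z$ is central. The group $\Phi$ fixes no nonzero $1$-form. It acts trivially on $H^0(T,mK_T)$, because $\det\sigma=(-1)^{m-1}$.

The group $\pi_1(W\setminus\{w\})$ is free on standard generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$. Send $\alpha_1$ to $\sigma$, $\beta_1$ to $t_x$, and the others to $1$. We get a $\Phi$-cover $W^\sharp\to W$, branched only over $w$, with inertia group $\langle t_z\rangle$. The curve $\widetilde W=W^\sharp/\langle t_z\rangle$ is \'etale over $W$, and $\Phi$ acts freely on $\widetilde W\times T$ because $\langle t_z\rangle$ acts freely on $T$.

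The action of $\langle t_z\rangle$ on the first factor of $W^\sharp\times T$ commutes with the diagonal action of $\Phi$. It makes $(W^\sharp\times T)/\Phi\to U$ a cyclic cover of degree $m$, totally ramified over the irreducible fiber $u^*w$ and \'etale elsewhere. Hence $u^*w$ is divisible by $m$ in $\Pic(U)$.
\end{proof}

\begin{theo}\label{exist}
Let $m\ge2$, $p\ge1$, $c\ge0$, and $d\ge1$. Assume that (\ref{bound}) holds, or that $m=2$, $d$ is a power of $2$, and $p\ge3c$. Then there is a smooth projective variety $X$ with $P_m(X)=p$, $c(X)=c$, and $d(X)=d$.
\end{theo}

\begin{proof}
Assume first that (\ref{bound}) holds. Let $W$ be a curve of genus $c+1$, and let $\rho:C\to W$ be a cyclic cover with group $G=\Z/d\Z$, totally ramified over two points and \'etale elsewhere ($C=W$ if $d=1$). Let $G$ act faithfully by translations on an elliptic curve $E$, and set $S=(C\times E)/G$, with its projection $h:S\to W$. The cover $S\to W\times E/G$ has degree $d$ and no nontrivial intermediate \'etale cover, and both surfaces have the same irregularity. Hence $\Alb(S)=J(W)\times E/G$, $c(S)=c$, and $d(S)=d$.

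Write $\rho_*\omega_C^m=\bigoplus_{\psi\in G^*}\cL_\psi$. The characters of $G$ define torsion line bundles $P_\psi\in\Pic^0(S)$, pulled back from $E/G$, which we index so that
$$H^0(S,mK_S+P_\psi+jh^*w)=H^0(W,\cL_\psi(jw))$$
for $w\in W$ and $j\in\Z$. The mean of the $d$ integers $\chi(\cL_\psi)$ is
$$\frac{(2m-1)(g(C)-1)}d=(2m-1)\Big(c+1-\frac1d\Big)<p+1,$$
by (\ref{bound}). So we may choose $\psi$ with $j:=p-\chi(\cL_\psi)\ge0$. Either $g(C)\ge2$, or $C=W$ is elliptic and $j=p>0$. In both cases $H^1(C,mK_C+j\rho^*w)=0$, so $h^0(W,\cL_\psi(jw))=p$.

Take $U$ as in Lemma \ref{root}, and let $\tau:Y=S\times_WU\to S$ be the projection, which is a smooth fibration. The variety $Y$ is the quotient of $(C\times_W\widetilde W)\times E\times T$ by $G\times\Phi$, so $q(Y)=q(S)$ and $a_Y=a_S\circ\tau$. Choose a torsion line bundle $Q\in\Pic^0(S)$ with $mQ=P_\psi$, and let $L$ be the sum of the pull-backs of $Q$ and $jL_1$ to $Y$. Then $mL\sim\tau^*(P_\psi+jh^*w)$, so $L$ is semiample, and
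$$m(K_Y+L)\sim\tau^*(mK_S+P_\psi+jh^*w).$$
The variety given by Lemma \ref{fermat} has the required invariants.

In a product, the invariants $P_m$ and $d$ multiply and the invariants $c$ add. So for $m=2$, $d=2^r$, and $p\ge3c$, we take the product of a variety with $(P_2,c,d)=(p,c,1)$ and of $r$ varieties with $(P_2,c,d)=(1,0,2)$. All of them exist by the first part.
\end{proof}

\begin{exam}\label{three}
There is a threefold with $P_2=1$ and disconnected Albanese fibers. Let $C$ be a curve of genus $2$ with an involution $\iota$ such that $C/\iota$ is elliptic. Let a generator of $\Z/4\Z$ act on $C$ by $\iota$, on an elliptic curve $E$ by a translation of order $4$, and on $E'=\mathbb C/\Z[i]$ by multiplication by $i$. The diagonal action is free; set $X=(C\times E\times E')/(\Z/4\Z)$. Then $H^0(X,2K_X)$ is the anti-invariant part of $H^0(C,2K_C)$, which has dimension $1$. The Albanese map factors through the ramified double cover $(C\times E)/(\Z/4\Z)\to C/\iota\times E/(\Z/4\Z)$, and $d(X)=2$.
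\end{exam}

\begin{rema}\label{last}
The examples with $(P_m,c,d)=(m-1,0,2)$, and those with $(P_m,c,d)=((2m-1)c,c,1)$ for $c\ge1$, have $k(X)=1$. Their products show that Lemma \ref{exp} and Theorem \ref{codim} are sharp for all $m\ge2$, $k\ge1$, and $c\ge1$.

For $m=1$, every triple $(p,c,d)$ occurs. Lemma \ref{fermat} gives $(p,0,1)$ from an elliptic curve with $\deg L=p$, and $(1,1,1)$ from a curve of genus $2$ with $L$ nontrivial and torsion. The surface $S$ above, with $W$ elliptic, gives $(1,0,d)$. It then suffices to take products.
\end{rema}

\end{document}
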